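# Persistence Identifies the Distribution of Treatment Effects in Event Studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panel deconvolution methods recover the distribution of individual treatment effects by assuming that the effects are independent of the shocks to the untreated outcome. This paper shows that persistence can replace independence. If effects have no purely transitory component, in a sense made precise below, follow-up data identify the joint distribution of the effect and the outcome at each date. No independence between the current effect and the current shock, rank invariance, normality or completeness is required. When the effect is a hidden Markov process that changes with probability at most $q<1/2$, its distribution is given by an explicit formula. With $n$ follow-up periods, the identified set for the variance of the impact effect has worst-case diameter of exact order $\{q/(1-q)\}^n$, and identification fails at $q=1/2$. With $N$ units and order $\log N$ periods, a two-step estimator attains the minimax Wasserstein rate $\log\log N/\log N$, which cannot be improved even under independence and normality. For AR($p$) effects, we give necessary and sufficient conditions for a panel of fixed length to identify the joint law of both potential outcome paths.

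## 1 Introduction

Event studies are often asked to say who gains and who loses from a policy. The share of units harmed, the dispersion of gains, and the relation between gains and untreated outcomes all depend on the joint distribution of potential outcomes. Even a randomized experiment leaves that distribution unidentified. Panel data offer a way forward, through models such as

$$
Y_{it}=\rho Y_{i,t-1}+\alpha_i+\delta_{it}+U_{it},\tag{1}
$$

where $\alpha_i$ is a unit effect, $U_{it}$ is a shock, and $\delta_{it}$ is a treatment effect that varies over units and time. Botosaru and Liu (2025) let $\delta_{it}$ follow an autoregression, identify the heterogeneity distribution by deconvolution, and estimate individual effects by empirical Bayes.

Deconvolution requires the effects to be independent of the shocks. This assumption fixes much of the dependence between potential outcomes, which is the object one hoped to learn. It also excludes leading applications. Insurance pays most when the shock is worst, and a recession may do most damage where local conditions are already weakening.

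A second difficulty is that the law of motion of the effects is unknown. It may be nonlinear, depend on hidden states, and differ across units. A long panel does not remove either difficulty by averaging, because each period brings a new unknown effect together with a new shock.

This paper shows that both difficulties can be overcome when effects persist. Today's effect and today's shock may be dependent, but tomorrow's shock is independent of both. Tomorrow's outcome therefore reveals what today's outcome predicts about tomorrow's effect. Persistence lets us extrapolate this information back to today. A recursion over moments and dates extends the argument from the conditional mean to the whole conditional distribution.

We obtain four main results.

1. With unlimited follow-up, persistence identifies the joint law of the outcome history, the unit effect and the current treatment effect (Theorem 2.1). The analyst need not know which process generates the effects.
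2. For effects that adjust infrequently, we give an explicit formula for their distribution. We find the exact rate at which finite follow-up identifies their variance, and the exact threshold at which identification fails (Theorem 2.3).
3. In the AR($p$) model of Botosaru and Liu, independence between effects and current or past shocks can be dropped at fixed $T$. The entire latent law is identified when the autoregression has no root at zero or one and $2p+1$ treated periods are observed. Each of these conditions is necessary (Theorem 2.4).
4. For infrequently adjusting effects, a two-step estimator attains the minimax rate with order $\log N$ periods. Dependence costs nothing in this rate (Theorem 3.1).

**Related literature.** Given only the marginal laws of the potential outcomes, the distribution of effects is partially identified (Fan and Park, 2010). Callaway (2021) tightens the bounds with panel data. Point identification has been obtained from rank invariance or independence of gains (Heckman, Smith and Clements, 1997), conditional independence given latent factors (Carneiro, Hansen and Heckman, 2003; Shin, 2026), restrictions on rank dependence (Liang, 2026), and invariance across experiments (Wu and Mao, 2025). In panels, the distributional results of Arellano and Bonhomme (2012), Botosaru and Liu (2025, 2026) and Botosaru and Powell (2026) use independence or conditional independence between coefficients and errors. Our restrictions concern dependence over time, and leave the copula at impact free.

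Dependent shocks have been studied in linear unobserved components models. Morley, Nelson and Zivot (2003) identify their covariance. Ben-Moshe (2018, 2023) identifies joint laws and coefficients in linear factor and earnings models. That work is the closest precedent for the sufficiency half of Theorem 2.4. Theorems 2.1 and 2.3 assume no linear representation of the effects, and we know of no earlier version of them.

Several of our tools are familiar. Extrapolating a covariance to lag zero is a standard way to remove independent noise (Yao, Müller and Wang, 2005). Our extrapolation to index $-1$ resembles the SIMEX method of Cook and Stefanski (1994). Tilted transition operators go back to Nagaev (1957). Our second estimation step and its lower bound follow the moment methods of Kong and Valiant (2017) and Wu and Yang (2020).

Section 2 presents the model and the identification results. Section 3 treats estimation, Section 4 gives extensions and tests, and Section 5 concludes. Proofs are in the Appendix.

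## 2 Model and identification

### 2.1 Importance of dependence between effects and shocks

We drop the unit index when no confusion arises. Let $\rho=0$, $\alpha=0$ and $U_t\sim N(0,1)$. A program begins at date $t_0$ and offsets the current shock:

$$
\delta_{t_0}=1-U_{t_0}+e,
$$

where $e$ is an independent standard normal variable. Outcomes are $N(0,1)$ before the program and $N(1,1)$ at impact. Deconvolution concludes that every unit gains exactly one. In fact $\delta_{t_0}\sim N(1,2)$, and about 24 percent of units are harmed.

Now suppose that $\delta_{t_0+1}=\phi\delta_{t_0}+\varepsilon$, where $\phi\ne0$ and $\varepsilon$ has mean zero given the past. The ratio of mean outcomes identifies $\phi$. Moreover,

$$
\operatorname{Cov}(\delta_{t_0},Y_{t_0})=\operatorname{Cov}(Y_{t_0+1},Y_{t_0})/\phi .
$$

The identity $\operatorname{Var}\delta_{t_0}=2\operatorname{Cov}(\delta_{t_0},Y_{t_0})-\operatorname{Var}Y_{t_0}+\operatorname{Var}U_{t_0}$ then returns the correct variance, 2. We extend this calculation to the whole distribution and to unknown dynamics.

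### 2.2 Dynamic panel with dependent treatment effects

We observe i.i.d. copies of $(Y_0,\dots,Y_T)$ generated by (1). Treatment starts at a common date $t_0\ge3$, and $\delta_t=0$ for $t<t_0$. Write

$$
\theta_t=\alpha+\delta_t,\qquad Z_t=Y_t-\rho Y_{t-1}=\theta_t+U_t,\qquad H_t=(Y_0,\dots,Y_t).
$$

The untreated path $Y_t(0)$ solves (1) with all effects set to zero. Thus $Y_t-\delta_t=Y_t(0)$ at impact, and at every date if $\rho=0$. In general $\delta_t$ is the direct effect at date $t$, as in Botosaru and Liu (2025). Cumulative effects are covered by Theorems 2.4 and 4.1.

Let $(\mathcal F_t)$ be a filtration such that $(Y_0,\alpha)$ is $\mathcal F_0$-measurable and $(U_t,\delta_t)$ is $\mathcal F_t$-measurable. It may contain further hidden states. Markov properties always refer to this filtration.

A *structure* consists of $\rho$ and a joint law of all the variables. A feature is *identified* if it agrees across structures that satisfy the stated assumptions and generate the same law of outcomes.

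**Assumption 2.1 (Untreated outcomes).**

(a) The shocks $U_t$ have a common unknown law with mean zero, and $U_t$ is independent of $\mathcal F_{t-1}$.

(b) Each of $Y_0,\alpha,U_t,\delta_t$ has a finite moment generating function near zero.

(c) $E[Y_0(Y_1-Y_0)]\ne0$.

Part (a) says that shocks cannot be predicted, even from past effects. It allows $\delta_t$ to depend on current and past shocks. Part (c) is the relevance condition for an Anderson and Hsiao (1982) instrument.

**Assumption 2.2 (Baseline period).** $U_1$ is independent of $\big(Y_0,\alpha,(U_t,\delta_t)_{t\ge2}\big)$.

This excludes only the earliest shock from the effects. Its role is to separate $\alpha$ from a permanent component of the effect. Theorem 2.4 does not use it.

### 2.3 Nonparametric identification

**Assumption 2.3 (Persistence).** For every $t\ge t_0$ and integer $m\ge1$,

$$
\sum_{k=0}^n(-1)^k\binom nk E[\delta_{t+k}^m\mid\mathcal F_t]\longrightarrow0\quad\text{in }L^2\text{ as }n\to\infty.\tag{2}
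$$

Up to sign, the sum is the $n$th difference of the forecast path. It turns a forecast component $r^k$ into $(1-r)^n$. The assumption therefore allows any decay rate $r\in(0,1]$. It excludes $r=0$, a component that is present today and leaves no trace tomorrow. It also excludes rapid oscillation, meaning other values with $|1-r|\ge1$.

**Theorem 2.1 (Nonparametric identification).** *Let $T=\infty$. Under Assumptions 2.1–2.3, the joint law of $(H_t,\alpha,\delta_t)$ is identified for every $t\ge t_0$. In particular, the joint law of the treated and untreated outcomes is identified at impact, and at every date if $\rho=0$.*

The proof is an induction on the order of the moments, carried out at all dates at once. For $s>t$, we know $E[(Z_s-\theta_s)^m\mid H_t]=E U_s^m$. Expanding the power produces cross terms in $Z_s$ and $\theta_s$, which deconvolution would evaluate by independence. Each cross term involves a power of $\theta_s$ below $m$, so it is already known from the induction at date $s$. This leaves $E[\theta_s^m\mid H_t]$, which (2) extrapolates to $s=t$.

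**Proposition 2.2 (Persistent processes).** *Given Assumption 2.1(b), each of the following specifications for $t\ge t_0$ satisfies Assumption 2.3.*

*(a) Infrequent adjustment: $\delta_t=d(S_t)$, where $d$ is bounded and $S_t$ is a time-homogeneous Markov chain on a standard Borel space that leaves any state with probability at most $q<1/2$.*

*(b) Reversible dynamics: $\delta_t=d(S_t)$, where the transitions of $S_t$ come from a strongly continuous self-adjoint Markov semigroup on $L^2(\pi)$, the function $d$ has all moments under the probability law $\pi$, and $S_{t_0}$ has a bounded density with respect to $\pi$.*

*(c) Heterogeneous autoregression: $\delta_{t+1}=\phi\delta_t+\varepsilon_{t+1}$, where $\phi\in[c,1]$ is $\mathcal F_{t_0}$-measurable, $c>0$, and the $\varepsilon_{t+1}$ have a common law and are independent of $\mathcal F_t$.*

*(d) Mixed decay: $\delta_{t_0+k}=\int_{(0,1]}r^k\mu(dr)$, where $\mu$ is an $\mathcal F_{t_0}$-measurable signed measure with total variation bounded by a constant.*

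Case (b) includes stationary scalar diffusions with unknown drift and volatility. No case restricts how the innovation to the effect is coupled with the current shock, and that coupling may change with the date and the history. The identifying recursion is the same in all four cases.

### 2.4 Identification with finite follow-up

We now quantify case (a). For $q\in(0,1/2]$ and $B\ge2$, let $\mathcal S(q,B)$ contain the structures that satisfy Assumptions 2.1–2.2 and the following conditions.

- The bounds $|\rho|,|\alpha|,|\delta_t|\le1$ hold. Also $Ee^{|U_t|/B}\le2$, $Ee^{|Y_0|/B}\le2$ and $|E[Y_0(Y_1-Y_0)]|\ge1/B$.
- For $t\ge t_0$, the pair $(\alpha,\delta_t)$ is a fixed function of an $\mathcal F_t$-measurable state $S_t$ in a standard Borel space.
- For $t\ge t_0$, the law of $(S_{t+1},U_{t+1})$ given $\mathcal F_t$ is a time-invariant kernel of $S_t$. From every state, this kernel gives $U_{t+1}$ its marginal law and gives $S_{t+1}=S_t$ probability at least $1-q$.

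For bounded heterogeneity, the bound of one on $\alpha$ and $\delta_t$ is a choice of units. The state space and the kernel are unknown. The state may contain unit-specific parameters, and the shock may determine both whether it moves and where it goes.

Fix $t\ge t_0$ and $1\le n\le T-t$. Define

$$
\gamma=\frac q{1-q},\qquad c_{n,k}=\frac{(-1)^k}{(1-q)^{k+1}}\binom{n+1}{k+1},
$$

$$
W_k=Z_1+\sum_{j=1}^kZ_{t+j},\qquad \widetilde\theta_t=\sum_{k=1}^nc_{n-1,k-1}Z_{t+k}.
$$

**Theorem 2.3 (Explicit formula, exact rate and threshold).** *Let $q<1/2$ in parts (a)–(c).*

*(a) There are $r>0$ and $\bar\gamma<1$, depending only on $(q,B)$, such that for every structure in $\mathcal S(q,B)$ and every complex $w$ with $|w|\le r$,*

$$
\Big|Ee^{-w\delta_t}-\sum_{k=0}^nc_{n,k}\,Ee^{wW_k}\Big|\le e^{3r}\bar\gamma^{\,n+1}.\tag{3}
$$

*(b) In $\mathcal S(q,B)$ we have $|E[\widetilde\theta_t\mid\mathcal F_t]-\theta_t|\le2\gamma^n$, $E\delta_t=E(Z_t-Z_1)$, and*

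$$
\Big|E\delta_t^2-\big\{2E[\widetilde\theta_t(Z_t-Z_1)]-EZ_t^2+EZ_1^2\big\}\Big|\le4\gamma^nE|Z_t-Z_1|.\tag{4}
$$

*(c) Let $T=t_0+n$. The supremum over $\mathcal S(q,B)$ of the diameter of the identified set for $\operatorname{Var}\delta_{t_0}$ lies between $c\gamma^n$ and $C\gamma^n$, where $c,C>0$ depend only on $(q,B)$.*

*(d) In $\mathcal S(1/2,B)$, the variance of $\delta_{t_0}$ is not identified even when $T=\infty$.*

Formula (3) extrapolates the laws of the partial sums $W_k$ back to $k=-1$. To see why this works, suppose that the effect never changes. Then $W_k$ equals $\alpha+k\theta_t$ plus $k+1$ independent shocks. At $k=-1$ the shocks disappear and $\alpha-\theta_t=-\delta_t$ remains. The theorem shows that this calculation survives changes in the effect, including changes caused by the shocks. It does not require an estimate of the shock distribution.

The approximation can be accurate in short panels. With $q=0.1$ and three follow-up periods, the factor $\gamma^n$ in (4) is $1/729$.

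### 2.5 Exact identification with autoregressive effects

An autoregressive law of motion gives point identification at fixed $T$. Fix $p\ge1$ and put $t_1=t_0+p$.

**Assumption 2.4 (Autoregressive effects).**

(a) For $t\ge t_1$, $\delta_t=\sum_{k=1}^p\phi_k\delta_{t-k}+\varepsilon_t$. The pairs $(U_t,\varepsilon_t)$ have a common law with mean zero and are independent of $\mathcal F_{t-1}$.

(b) We have $t_1\le T<\infty$. With $\mu_t=E[(1,Y_0)'(Z_t-Z_1)]$, the equations $\mu_t=\sum_k\phi_k\mu_{t-k}$, $t_1\le t\le T$, have a unique solution.

The first $p$ effects are unrestricted apart from Assumption 2.1, and so is the dependence between $U_t$ and $\varepsilon_t$. For $p=1$, the uniqueness condition holds whenever the average impact effect is nonzero.

**Theorem 2.4 (Necessary and sufficient conditions).** *Let Assumptions 2.1 and 2.4 hold. If*

$$
\phi_p\ne0,\qquad \sum_{k=1}^p\phi_k\ne1,\qquad T\ge t_0+2p,\tag{5}
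$$

*then the joint law of $\big(Y_0,\alpha,(U_t,\delta_t)_{t\le T}\big)$ is identified. So is the joint law of the treated and untreated paths.*

*Conversely, suppose that $\xi=(Y_0,\alpha,U_1,\dots,U_{t_1-1},\delta_{t_0},\dots,\delta_{t_1-1})$ has a density bounded away from zero on some ball. If any condition in (5) fails, there is an observationally equivalent structure with a different covariance matrix of treatment effects.*

The untreated residual has two components: a shock with persistence zero and a unit effect with persistence one. Condition (5) asks the treatment effect to differ from both. For AR(1) effects, three untreated and three treated observations suffice.

## 3 Estimation and asymptotics

### 3.1 Two-step estimation

We estimate the law $F_\delta$ of $\delta_t$ in the nonparametric class $\mathcal S(q,B)$. The procedure uses the upper bound $q$ but not $B$.

> **Algorithm 1.**
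>
> **Input:** the panel, a date $t\ge t_0$, and $q<1/2$. Set $n=\min\{T-t,\lfloor(\log N)/5\rfloor\}$.
>
> **Step 1: Outcome persistence.** Compute
> $$\widehat\rho=\frac{\sum_iY_{i0}(Y_{i2}-Y_{i1})}{\sum_iY_{i0}(Y_{i1}-Y_{i0})},$$
> clipped to $[-1,1]$ and set to zero if the denominator vanishes. Form $\widehat W_{ik}$ using $\widehat\rho$ in place of $\rho$.
>
> **Step 2: Extrapolation and moment matching.** For $l=1,\dots,n$, compute
> $$\widehat m_l=(-1)^l\sum_{k=0}^nc_{n,k}\,\frac1N\sum_{i=1}^N\widehat W_{ik}^{\,l}.$$
>
> **Output:** a probability law $\widehat F$ on $[-1,1]$ that minimizes
> $$Q(F)=\sum_{l=1}^nn^{-4l}\Big|\int x^l\,dF-\widehat m_l\Big|.$$

The final minimization is a linear program over probability measures. Neither the hidden states nor their transition law is estimated.

### 3.2 Minimax optimality

Let $d_W$ denote the 1-Wasserstein distance. On the real line, this is the $L^1$ distance between distribution functions.

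**Theorem 3.1 (Minimax rate).** *Fix $q\in(0,1/2)$, $B\ge2$ and $t\ge t_0$. There are constants $c,C>0$, not depending on $N$ or $T$, such that whenever $n\ge2$,*

$$
\sup_{\mathcal S(q,B)}E\,d_W(\widehat F,F_\delta)\le C\,\frac{\log n}{n}.
$$

*For all large $N$ and every $T\ge t$,*

$$
\inf_{\widetilde F}\sup_{\mathcal S(q,B)}E\,d_W(\widetilde F,F_\delta)\ge c\,\frac{\log\log N}{\log N},
$$

*where the infimum is over all estimators. The lower bound holds even if $\rho$ is known and the shocks are standard normal and independent of the effects.*

If $T-t$ is at least a fixed multiple of $\log N$, the two bounds match. Assuming independence and normality would then not improve the rate.

Letting $N\to\infty$ at fixed $T$ also shows that the identified set for $F_\delta$ has $d_W$-diameter $O(\log n/n)$ with $n$ follow-up periods. We do not know whether this last bound is sharp.

## 4 Extensions and tests

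### 4.1 Extensions

**Cumulative effects.** When $\rho\ne0$, one may prefer to place the persistence restriction on the total effect $\tau_t=Y_t-Y_t(0)$. That effect must then be more persistent than the untreated dynamics.

**Theorem 4.1 (Cumulative effects).** *Let $T=\infty$ and let Assumptions 2.1–2.2 hold. Suppose that $\tau_t$, in place of $\delta_t$, has the form in Proposition 2.2(a), for a given $q$ with $|\rho|<1-2q$. Then the joint law of $(H_t,\alpha,Y_t(0))$ is identified for every $t\ge t_0$.*

**Endogenous adoption.** Let the adoption date be an observed $(\mathcal F_t)$-stopping time that is at least 3. Include it among the variables independent of $U_1$ in Assumption 2.2. Adoption may then depend on $\alpha$, on shocks after the first, and on the realized impact effect.

The first three observations still identify $\rho$ and the shock law. Conditioning on adoption at date $g$ leaves all shocks after $g$ unpredictable, with the same law. The proof of Theorem 2.1 uses only those shocks and $U_1$, so it applies to each cohort whose effects satisfy (2).

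**Individual prediction.** Let $X_t=(Y_0,Z_2,\dots,Z_t)$. Assumption 2.2 gives $E[Z_1\mid X_t]=E[\alpha\mid X_t]$. In $\mathcal S(q,B)$, Theorem 2.3(b) therefore yields

$$
\big|E[\delta_t\mid X_t]-E[\widetilde\theta_t-Z_1\mid X_t]\big|\le2\gamma^n .
$$

This posterior mean can thus be approximated by an ordinary regression, without the independence and normality behind Tweedie's formula.

### 4.2 Tests

Independence between effects and shocks now has testable content. Since $E[Z_tU_t]=\operatorname{Cov}(\delta_t,U_t)+\operatorname{Var}U_t$, Theorem 2.3(b) gives

$$
\Big|\operatorname{Cov}(\delta_t,U_t)-E[Z_t(Z_t-\widetilde\theta_t)]+\tfrac12E(Z_2-Z_1)^2\Big|\le2\gamma^nE|Z_t|.
$$

Independence sets the covariance to zero, which leaves two observable moment inequalities.

Our own restrictions can also be refuted. They imply $|E[Z_t-\widetilde\theta_t\mid H_{t-1}]|\le2\gamma^n$. The data cannot confirm them, however, because they concern the joint dynamics of effects and shocks.

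## 5 Conclusion

The dependence between treatment effects and untreated outcomes can be learned from follow-up data when effects persist and shocks do not. This holds nonparametrically with unlimited follow-up, and exactly in short panels for autoregressive effects. For effects that adjust infrequently, we have determined the identification threshold, the rate at which the variance becomes identified, and the minimax rate for the distribution.

The nonparametric results identify effects one date at a time. Conditions that identify their joint law across dates, beyond the autoregressive case, remain to be found.

## Appendix A: Proofs

Write $\Lambda_X$ for the cumulant generating function of a random vector $X$. A law whose moment generating function is finite near zero is determined by that function near zero, and also by its moments.

### A.1 Nonparametric identification

**Lemma A.1.** *Under Assumption 2.1, $\rho$ and the laws of $U_t$ and $\alpha$ are identified.*

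**Proof.** We have $(Y_2-Y_1)-\rho(Y_1-Y_0)=U_2-U_1$. Multiplying by $Y_0$ and taking expectations identifies $\rho$, and hence the $Z_t$.

The rest is Kotlarski's (1967) argument. Since $\alpha,U_1,U_2$ are independent,

$$
\Lambda_{Z_1,Z_2}(x,y)=\Lambda_\alpha(x+y)+\Lambda_U(x)+\Lambda_U(y).
$$

The derivative in the first argument at $(x,-x)$ is $EZ_1+\Lambda_U'(x)$. This determines $\Lambda_U$, and then $\Lambda_\alpha=\Lambda_{Z_1}-\Lambda_U$. ∎

**Proof of Theorem 2.1.**

*Step 1: Extrapolation.* Expand $\theta_{t+k}^m=\sum_l\binom ml\alpha^{m-l}\delta_{t+k}^l$ and apply the alternating sum in (2). The term $l=0$ vanishes for $n\ge1$. The other terms tend to zero in $L^1$ by Cauchy–Schwarz, since $\alpha$ is $\mathcal F_t$-measurable and has all moments. Conditioning on $H_t$ gives

$$
E[\theta_t^m\mid H_t]=\lim_{n\to\infty}\sum_{k=1}^n(-1)^{k+1}\binom nkE[\theta_{t+k}^m\mid H_t]\quad\text{in }L^1.\tag{A.1}
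$$

*Step 2: Moment recursion.* Let $M_{m,t}=E[\theta_t^m\mid H_t]$, so that $M_{0,t}=1$. Suppose that $M_{l,s}$ is identified for all $l<m$ and all $s\ge t_0$.

Fix $s>t\ge t_0$. The shock $U_s=Z_s-\theta_s$ is independent of $H_t$. Both $Z_s$ and $H_t$ are functions of $H_s$. The binomial theorem and iterated expectations therefore give

$$
(-1)^mE[\theta_s^m\mid H_t]=EU_s^m-\sum_{l=0}^{m-1}(-1)^l\binom mlE\big[Z_s^{m-l}M_{l,s}\mid H_t\big].\tag{A.2}
$$

All terms are integrable by Assumption 2.1(b). The right side is identified by Lemma A.1 and the induction hypothesis. Substituting into (A.1) identifies $M_{m,t}$ for every $t\ge t_0$, which completes the induction.

For some $a>0$, we have $E[e^{a|\theta_t|}\mid H_t]<\infty$ almost surely. The conditional moments thus determine the conditional law, and the law of $(H_t,\theta_t)$ is identified.

*Step 3: The unit effect.* Let $V=(Y_0,Z_2,\dots,Z_t,\theta_t)$. Step 2 identifies the law of $(Z_1,V)$. By Assumption 2.2, $U_1$ is independent of $(\alpha,V)$, so

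$$
\Lambda_{\alpha,V}(x,v)=\Lambda_{Z_1,V}(x,v)-\Lambda_U(x).
$$

This identifies the law of $(U_1,\alpha,V)$. The vector $(H_t,\alpha,\delta_t)$ is a known function of it. ∎

**Proof of Proposition 2.2.** In cases (a) and (b), let $P$ be the one-period transition operator. The sum in (2) equals $((I-P)^nd^m)(S_t)$.

(a) On bounded functions, $\|I-P\|\le2q<1$.

(b) We have $P=e^{-A}$ with $A$ nonnegative and self-adjoint. Let $\mu$ be the spectral measure of $A$ at $d^m$. By dominated convergence,

$$
\|(I-P)^nd^m\|_{L^2(\pi)}^2=\int_{[0,\infty)}(1-e^{-x})^{2n}\mu(dx)\to0 .
$$

Since $\pi$ is invariant, each $S_t$ has a bounded density with respect to $\pi$. The convergence therefore holds under the law of $S_t$.

(c) Given $\phi$, the operator $P_\phi g(x)=Eg(\phi x+\varepsilon)$ preserves polynomials of degree at most $m$. In the monomial basis, $I-P_\phi$ is triangular with uniformly bounded entries. Its diagonal entries are $1-\phi^l\in[0,1-c^m]$. The entries of its $n$th power are therefore $O(n^m(1-c^m)^{n-m})$, uniformly in $\phi$. Since $\delta_t$ has all moments, (2) follows.

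(d) Multiplying $m$ copies of the integral gives $\delta_{t+k}^m=\int_{(0,1]}r^k\mu_{m,t}(dr)$, where $\mu_{m,t}$ has uniformly bounded total variation. The sum in (2) is $\int(1-r)^n\mu_{m,t}(dr)$. It is uniformly bounded and tends to zero almost surely. ∎

### A.2 Finite follow-up

**Proof of Theorem 2.3.**

*Step 1: The explicit formula.* Write $\theta_t=\theta(S_t)$, where $|\theta|\le2$. On bounded complex functions of the state, define

$$
P_wg(s)=E[e^{wZ_{t+1}}g(S_{t+1})\mid S_t=s],\qquad A_w=I-\frac{P_w}{1-q}.
$$

We can write $P_0=(1-q)I+qP'$ for a Markov operator $P'$. Hence $\|A_0\|\le\gamma$. For $|w|\le r\le1/B$, Jensen's inequality gives

$$
\|P_w-P_0\|\le Ee^{r(2+|U|)}-1\le e^{2r}2^{rB}-1 .
$$

For small $r$, it follows that $\|A_w\|\le\bar\gamma<1$ whenever $|w|\le r$.

Let $e_w(s)=e^{-w\theta(s)}$ and $M(w)=Ee^{wU}$. Since $Z_{t+1}-\theta(S_{t+1})=U_{t+1}$,

$$
P_we_w=M(w)\mathbf 1.\tag{A.3}
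$$

This holds however $U_{t+1}$ and $S_{t+1}$ are coupled. By the binomial theorem, $I-A_w^{n+1}=\sum_{k=0}^nc_{n,k}P_w^{k+1}$. Applying this identity to $e_w$ and using (A.3) gives

$$
e_w-A_w^{n+1}e_w=M(w)\sum_{k=0}^nc_{n,k}P_w^k\mathbf 1.\tag{A.4}
$$

The Markov property implies $(P_w^k\mathbf 1)(S_t)=E[e^{w(Z_{t+1}+\dots+Z_{t+k})}\mid\mathcal F_t]$. Together with Assumption 2.2, this gives

$$
Ee^{wW_k}=M(w)\,E\big[e^{w\alpha}(P_w^k\mathbf 1)(S_t)\big].
$$

Evaluate (A.4) at $S_t$, multiply by $e^{w\alpha}$, and take expectations. We have $e^{w\alpha}e_w(S_t)=e^{-w\delta_t}$. The remainder is at most $e^r\bar\gamma^{n+1}e^{2r}$ in modulus. This proves (a).

*Step 2: The variance.* By the same binomial identity,

$$
E[\widetilde\theta_t\mid\mathcal F_t]=\sum_{k=1}^nc_{n-1,k-1}(P_0^k\theta)(S_t)=\theta_t-(A_0^n\theta)(S_t),
$$

and $|A_0^n\theta|\le2\gamma^n$. The formula for $E\delta_t$ is immediate.

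Let $\sigma^2=EU^2$. Then

$$
E\theta_t^2=2E[\theta_tZ_t]-EZ_t^2+\sigma^2,\qquad E[\theta_t\alpha]=E[\theta_tZ_1],\qquad E\alpha^2=EZ_1^2-\sigma^2.
$$

Hence $E\delta_t^2=2E[\theta_t(Z_t-Z_1)]-EZ_t^2+EZ_1^2$. Since $Z_t-Z_1$ is $\mathcal F_t$-measurable, replacing $\theta_t$ by $\widetilde\theta_t$ proves (4). The upper bound in (c) follows from $E|Z_t-Z_1|\le1+2B$.

*Step 3: A family of structures.* For the lower bound, set $\rho=\alpha=0$. Let $Y_0$ and all shocks other than $U_{t_0}$ be independent standard normal variables, independent also of $U_{t_0}$ and the state process.

The state is $(b,l)$, with $b\in\{-1,1\}$ and $l\in\{0,1,\dots,n,\infty\}$. The effect is $b\mathbf 1\{l=0\}$. The sign $b$ never changes. If $1\le l\le n$, the counter falls by one with probability $q$ and otherwise stays. The values $0$ and $\infty$ are absorbing.

Define a signed measure on the counter by

$$
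\nu(0)=-(-\gamma)^n,\qquad \nu(l)=\frac{(-\gamma)^{n-l+1}}q\quad(1\le l\le n),\qquad\nu(\infty)=1 .
$$

Its norm satisfies $\|\nu\|=\sum_l|\nu(l)|\le2+1/(1-2q)$. Direct calculation gives

$$
\nu(0)+q\nu(1)=0,\qquad (1-q)\nu(l)+q\nu(l+1)=0\quad(1\le l<n),\qquad(1-q)\nu(n)=-1.
$$

One transition therefore turns $\nu$ into a unit mass at $\infty$ minus a unit mass at $n$. In particular, $\sum_l\nu(l)=0$. Neither of these two states can reach zero in the next $n-1$ transitions. Thus, for each $b$,

$$
\sum_l\nu(l)\operatorname{Law}\big(\delta_{t_0+1},\dots,\delta_{t_0+n}\mid S_{t_0}=(b,l)\big)=0.\tag{A.5}
$$

Let $f$ be the standard normal density. Give $(S_{t_0},U_{t_0})$ the joint density

$$
f_h(b,l,u)=\frac{|\nu(l)|}{2\|\nu\|}f(u)+h\,\nu(l)\,\mathbf 1\big\{bu+\mathbf 1\{l=0\}\in[0,1]\big\},\qquad0\le h\le\frac{f(1)}{2\|\nu\|}.
$$

The indicator vanishes unless $|u|\le1$, so $f_h\ge0$. For each $l$, its sum over $b$ equals $\mathbf 1\{|u|\le1\}$ almost everywhere. Since $\sum_l\nu(l)=0$, the shock $U_{t_0}$ is standard normal for every $h$. All these structures belong to $\mathcal S(q,B)$.

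*Step 4: Observational equivalence.* In terms of the observed outcome $z=u+b\mathbf 1\{l=0\}$, the perturbation is $h\nu(l)\mathbf 1\{bz\in[0,1]\}$. By (A.5), it leaves the joint law of $(Z_{t_0},\delta_{t_0+1},\dots,\delta_{t_0+n})$ unchanged. The law of the observed panel therefore does not depend on $h$.

By symmetry, $E\delta_{t_0}=0$. The variance of $\delta_{t_0}$ is the probability that $l=0$, which changes by $2h\nu(0)$. The identified set thus has diameter at least $f(1)\gamma^n/\|\nu\|$. This proves (c).

*Step 5: The threshold.* For (d), let $l\in\{0,1\}$ be redrawn by a fair coin each period, and take $\nu(0)=1$, $\nu(1)=-1$. One transition annihilates $\nu$, so (A.5) holds for the entire future. The same densities $f_h$ give observationally equivalent structures in $\mathcal S(1/2,B)$ with different variances. ∎

### A.3 Autoregressive effects

**Proof of Theorem 2.4.** Lemma A.1 identifies $\rho$ and the laws of $\alpha$ and $U$. Since $\mu_t=E[(1,Y_0)'\delta_t]$, the true coefficients solve the equations in Assumption 2.4(b) and are identified.

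Put $\kappa=1-\sum_k\phi_k$ and $V_t=U_t+\varepsilon_t$. For $t\ge t_1$, define the observable residual

$$
R_t=Z_t-\sum_{k=1}^p\phi_kZ_{t-k}=\kappa\alpha+V_t-\sum_{k=1}^p\phi_kU_{t-k}.\tag{A.6}
$$

Let $X=(\alpha,U_{t_0},\dots,U_{t_1-1})'$. Its coordinates are independent, so its law is known.

*Step 1: Sufficiency for the initial variables.* Under (5), the vector $R=(R_{t_1},\dots,R_{t_1+p})'$ is observed. By (A.6), $R=\Gamma X+\eta$. Here $\eta$ is a function of innovations dated $t_1$ or later, so it is independent of $\mathcal F_{t_1-1}$.

The square matrix $\Gamma$ is invertible. Its last row involves only $\alpha$, with coefficient $\kappa$. Each preceding row introduces one more shock, with coefficient $-\phi_p$. Independence gives

$$
\Lambda_\eta(w)=\Lambda_R(w)-\Lambda_X(\Gamma'w),\qquad
\Lambda_{H_{t_1-1},X}(v,\Gamma'w)=\Lambda_{H_{t_1-1},R}(v,w)-\Lambda_\eta(w).
$$

These equations identify the law of $(H_{t_1-1},X)$, and hence that of $\xi$.

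*Step 2: Sufficiency for the innovations.* The first coordinate of $\eta$ is $V_{t_1}$. The last is $-\phi_pU_{t_1}$ plus a function of later innovations. Therefore

$$
\Lambda_{U,V}(-\phi_py,x)=\Lambda_\eta(x,0,\dots,0,y)-\Lambda_\eta(0,\dots,0,y)+\Lambda_U(-\phi_py).
$$

Since $\phi_p\ne0$, the common law of $(U_t,\varepsilon_t)$ is identified. These pairs are independent of each other and of $\xi$, so the full law is identified.

*Step 3: An unobservable direction.* Suppose that (5) fails. Write $(R_{t_1},\dots,R_T)'=\Gamma_TX+\eta_T$ as above. Then $\Gamma_T$ has a null vector $x\ne0$, for one of three reasons:

- If $\phi_p=0$, the column of $U_{t_0}$ is zero.
- If $\kappa=0$, the column of $\alpha$ is zero.
- If $T<t_0+2p$, there are fewer rows than columns.

Extend $x$ to a direction $v$ in the space of $\xi$. Hold $Y_0$ fixed, move each pre-treatment shock by $-x_\alpha$, and move each initial effect $\delta_t$ by $-x_\alpha-x_{U_t}$. This direction leaves $H_{t_1-1}$ and $\Gamma_TX$ unchanged. Given the later innovations, it therefore leaves the whole observed panel unchanged.

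At least one effect coordinate $v_{\delta_j}$ is nonzero. Otherwise $x_{U_t}=-x_\alpha$ for all $t_0\le t<t_1$. The first row of $\Gamma_Tx=0$ would then read $(\kappa+\sum_k\phi_k)x_\alpha=0$, which forces $x=0$.

*Step 4: Necessity.* Let $e$ be the coordinate direction of $\delta_{t_1-1}$. Let $\chi$ be a smooth function with integral one and compact support in the given ball. Add $h\,\partial_e\partial_v\chi$ to the density of $\xi$, and keep the later innovations independent of $\xi$. For small $h\ne0$, the result is a probability density.

The perturbation integrates to zero along $e$. The joint law of all coordinates other than $\delta_{t_1-1}$ is thus unchanged. This preserves Assumption 2.1(a) for the filtration generated by the model's variables. The perturbation also integrates to zero along $v$, so the observed law is unchanged. The remaining assumptions continue to hold.

Integration by parts shows that all means are unchanged, while $E[\delta_j\delta_{t_1-1}]$ changes by

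$$
h\,v_{\delta_j}\big(1+\mathbf 1\{j=t_1-1\}\big)\ne0.\qquad∎
$$

### A.4 Minimax rate

**Proof of Theorem 3.1.** Constants may depend on $(q,B,t)$ and may change from line to line. Write $m_l=E\delta_t^l$.

*Step 1: The first-step error.* By Chebyshev's inequality, the sample mean in the denominator of $\widehat\rho$ has modulus at least $1/(2B)$, except with probability $O(1/N)$. When it does,

$$
|\widehat\rho-\rho|\le2B\Big|N^{-1}\sum_iY_{i0}(U_{i2}-U_{i1})\Big|.
$$

The error is always at most 2. Hence $E(\widehat\rho-\rho)^2\le C/N$.

*Step 2: The moment errors.* Let $D=\sum_{s=0}^{t+n}|Y_s|$. We have $|Y_s|\le|Y_0|+\sum_{u\le s}(2+|U_u|)$. The exponential bounds give $\|Y_0\|_{2n}+\|U\|_{2n}\le Cn$, so $\|D\|_{2n}\le Cn^3$.

For any trial value of $\rho$ in $[-1,1]$, we have $|W_k|\le2D$. Also, $W_k^l$ is Lipschitz in that value with constant $l(2D)^l$. Step 1, Cauchy–Schwarz and the variance bound for a sample mean give, for $0\le k\le n$ and $1\le l\le n$,

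$$
E\Big|N^{-1}\sum_i\widehat W_{ik}^{\,l}-EW_k^l\Big|\le(Cn^3)^lN^{-1/2}.
$$

Cauchy's estimate applied to (3) gives

$$
\Big|m_l-(-1)^l\sum_kc_{n,k}EW_k^l\Big|\le l!\,r^{-l}e^{3r}\bar\gamma^{n+1}.
$$

Moreover, $\sum_k|c_{n,k}|\le3^{n+1}$, and the choice of $n$ ensures $N^{-1/2}\le9^{-n}$. With $\beta=\max\{\bar\gamma,1/3\}$, it follows that $E|\widehat m_l-m_l|\le(Cn^3)^l\beta^n$. Consequently,

$$
EQ(F_\delta)\le\beta^n\sum_{l=1}^n(C/n)^l\le C\beta^n .
$$

Since $Q(\widehat F)\le Q(F_\delta)$, we obtain for $1\le K\le n$

$$
E\max_{l\le K}\Big|\int x^l\,d\widehat F-m_l\Big|\le Cn^{4K}\beta^n.\tag{A.7}
$$

*Step 3: From moments to the distribution.* By Jackson's theorem, every 1-Lipschitz function $g$ on $[-1,1]$ is uniformly within $C/K$ of a polynomial of degree at most $K$. If $g(0)=0$, this polynomial is bounded by a constant, and so are its Chebyshev coefficients.

The absolute monomial coefficients of the $l$th Chebyshev polynomial sum to at most $3^l$. Those of the approximating polynomial thus sum to at most $C3^K$. Kantorovich duality and (A.7) give

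$$
E\,d_W(\widehat F,F_\delta)\le C/K+C(3n^4)^K\beta^n .
$$

Take $K=\lfloor an/\log n\rfloor$ for a small constant $a>0$. The second term is then exponentially small, which proves the upper bound for large $n$. The remaining values $n\ge2$ are covered by $d_W\le2$.

*Step 4: The lower bound.* Let $\rho=0$. Let $Y_0$ and all shocks be independent standard normal variables, independent of $\alpha\in[-1,1]$. Set $\delta_s=-\alpha$ for all $s\ge t_0$. These structures belong to $\mathcal S(q,B)$.

The treated outcomes are pure noise. With $L=t_0-1$, a sufficient statistic for each unit is

$$
L^{-1/2}\sum_{s=1}^LY_s\sim N(\sqrt L\,\alpha,1)\quad\text{given }\alpha .
$$

Compare two laws for $\alpha$: the uniform law $G$ on $[-1,1]$, and its $K$-point Gauss quadrature $G'$. Both are symmetric, and their moments agree up to order $2K-1$. At least half the mass of $G$ lies at distance $1/(2K)$ or more from the support of $G'$. Hence $d_W(G,G')\ge1/(4K)$.

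Use the Hermite expansion $f(x-a)=f(x)\sum_la^l\mathrm{He}_l(x)/l!$ of the normal density. By orthogonality and Cauchy–Schwarz, the $L^1$ distance between the two densities of the sufficient statistic is at most

$$
2\Big(\sum_{l\ge2K}L^l/l!\Big)^{1/2}.
$$

This is at most $1/N$ when $K=\lceil C\log N/\log\log N\rceil$ with $C$ large enough. The two laws of the sample are then within $1/2$ in total variation. By Le Cam's two-point bound, every estimator has risk at least $d_W(G,G')/4\ge1/(16K)$ under one of them. ∎

### A.5 Cumulative effects

**Proof of Theorem 4.1.** Put $\bar\alpha=\alpha/(1-\rho)$, $X_t=Y_t(0)-\bar\alpha$ and $\vartheta_t=\bar\alpha+\tau_t$. Then $Y_t=X_t+\vartheta_t$ and $X_{t+1}=\rho X_t+U_{t+1}$.

By Lemma A.1, the law of $X_\infty=\sum_{j\ge0}\rho^jU_{j+1}$ is known. For $k\ge1$,

$$
\log E[e^{wX_{t+k}}\mid\mathcal F_t]=\Lambda_{X_\infty}(w)+w\rho^kX_t-\Lambda_{X_\infty}(w\rho^k).
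$$

Exponentiating and differentiating $m$ times at zero shows that

$$
E[X_{t+k}^m\mid\mathcal F_t]=EX_\infty^m+\sum_{l=1}^mb_l\,\rho^{lk},\tag{A.8}
$$

where the $b_l$ are polynomials in $X_t$ that do not depend on $k$.

Suppose that $E[\vartheta_s^l\mid H_s]$ is identified for all $l<m$ and $s\ge t_0$. Expanding $X_s^m=(Y_s-\vartheta_s)^m$ as in (A.2) identifies

$$
y_k=E\big[X_{t+k}^m-(-\vartheta_{t+k})^m\mid H_t\big]-EX_\infty^m,\qquad k\ge1 .
$$

Let $\pi_n$ be the Lagrange polynomial that interpolates $(1-x/(1-q))^{-n}$ on the set $\{0,\rho,\dots,\rho^m\}$. Its degree is at most $m$, and its coefficients are $O\big((1-|\rho|/(1-q))^{-n}\big)$. Define

$$
g_n(x)=1-\Big(1-\frac x{1-q}\Big)^n\pi_n(x)=\sum_{k\ge1}a_{n,k}x^k .
$$

This polynomial vanishes at $\rho,\dots,\rho^m$, so the weights $a_{n,k}$ annihilate the sum in (A.8).

Let $P$ be the transition operator of the state. As in the proof of Theorem 2.3, $\|I-P/(1-q)\|\le\gamma$. Since $|\rho|<1-2q$,

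$$
\|I-g_n(P)\|\le C\Big(\frac q{1-q-|\rho|}\Big)^n\to0 .
$$

Expanding $\vartheta_{t+k}^m$ in powers of $\bar\alpha$ and of the bounded variable $\tau_{t+k}$ now gives

$$
\sum_ka_{n,k}y_k\longrightarrow(-1)^{m+1}E[\vartheta_t^m\mid H_t]\quad\text{in }L^1 .
$$

By induction and moment determinacy, the law of $(H_t,\vartheta_t)$ is identified. Step 3 of the proof of Theorem 2.1, with $\vartheta_t$ in place of $\theta_t$, identifies its joint law with $\alpha$. Finally, $Y_t(0)=Y_t-\vartheta_t+\bar\alpha$. ∎
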